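\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\partial}
\newcommand{\Ua}{\mathcal{U}^{p,0}_1}
\newcommand{\Ub}{\mathcal{U}^{p,1}_3}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
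\newcommand{\tn}[1]{\vert\!\vert\!\vert #1\vert\!\vert\!\vert}

\begin{document}

\title[The boundary layer of horizontally rotating fluids]{A short proof of well-posedness for the boundary layer of fast horizontally rotating fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a fluid rotates rapidly about an axis parallel to the wall, its boundary layer obeys a Prandtl-like system with an unknown pressure. Li, Ngo and Xu derived this system and proved its local well-posedness for tangentially analytic data, by parabolic regularization and analytic energy estimates. We prove their theorem by one contraction built on the heat kernel. The estimates come down to the Leibniz rule and two integrals in time. We also construct the first order outer flow, and show that the decay claimed for it can fail unless a harmonic field is subtracted.
\end{abstract}

\maketitle

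\section{Introduction}\label{s1}

A viscous incompressible fluid which fills the half space $\{x_3>0\}$ and rotates rapidly about a unit vector $e$ is modelled by
\[
\dd_tu^\eps-\eps\Delta u^\eps+u^\eps\cdot\nabla u^\eps+\frac{e\times u^\eps}{\eps}+\nabla p^\eps=0,\qquad \divv u^\eps=0,\qquad u^\eps|_{x_3=0}=0,
\]
the viscosity being taken equal to the Rossby number $\eps$. If $e$ is normal to the wall, an Ekman layer forms, and it can be computed explicitly \cite{CDGG,GM}. For $e=(0,1,0)$, Li, Ngo and Xu \cite{LNX} found a nonlinear layer of thickness $\sqrt\eps$, and proved that its equations are well posed in a class of tangentially analytic functions. The purpose of this paper is to give a short proof of that result.

The model to keep in mind is the Prandtl equation, which loses a tangential derivative and is linearly ill posed in Sobolev spaces \cite{GVD}. Sammartino and Caflisch \cite{SC} solved it for analytic data by an abstract Cauchy--Kovalevskaya theorem, and Lombardo, Cannone and Sammartino \cite{LCS} removed analyticity in the normal variable. Proofs by analytic energy estimates were given by Kukavica and Vicol \cite{KV13} and, with Gaussian weights, by Ignatova and Vicol \cite{IV}. These results do not cover the rotating layer, whose pressure is an unknown. To our knowledge the energy proof in \cite{LNX} is the only one available for it.

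We recall the equations from \cite{LNX}. For data independent of $x_2$, the velocity is expanded as
\[
u^\eps=\sum_{j=0}^1\eps^{j/2}\big[u^{I,j}(t,x_1,x_3)+u^{B,j}(t,x_1,y)\big]+\cdots,\qquad y=x_3/\sqrt\eps .
\]
The component along the axis does not act on the other two and will not concern us. We therefore write $u^{I,j}=(u^{I,j}_1,u^{I,j}_3)$ and $z=(x_1,x_3)\in\RR^2_+$. A bar denotes the trace on $x_3=0$. The boundary layer system is
\begin{equation}\label{P1}\tag{P1}
\left\{
\begin{aligned}
&(\dd_t-\dd_y^2+\Ua\dd_1+\Ub\dd_y)\,\Ua+\dd_1p^{B,0}+\overline{\dd_1p^{I,0}}=0,\\
&(\dd_t-\dd_y^2+\Ua\dd_1+\Ub\dd_y)\,\Ub+\overline{\dd_3p^{I,1}}+y\,\overline{\dd_3^2p^{I,0}}=0,\\
&\dd_1\Ua+\dd_y\Ub=0,\\
&\Ua|_{y=0}=\Ub|_{y=0}=\dd_y\Ub|_{y=0}=0,\qquad \lim_{y\to+\infty}\Ua=\overline{u^{I,0}_1},\\
&(\Ua,\Ub)|_{t=0}=(\mathcal U^{p,0}_{1,0},\mathcal U^{p,1}_{3,0}).
\end{aligned}\right.
\end{equation}
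Its solutions are sought in the form
\begin{equation}\label{form}
\Ub=u^{B,1}_3+\overline{u^{I,1}_3}+y\,\overline{\dd_3u^{I,0}_3},\qquad
\Ua=-\int_{-\infty}^{x_1}\dd_yu^{B,1}_3(t,x',y)\,dx'+\overline{u^{I,0}_1}.
\end{equation}
The leading outer flow solves the Euler system
\begin{equation}\label{euler}
\dd_tu^{I,0}+u^{I,0}\cdot\nabla u^{I,0}+\nabla p^{I,0}=0,\qquad \divv u^{I,0}=0,\qquad \overline{u^{I,0}_3}=0,\qquad u^{I,0}|_{t=0}=u^{I,0}_0 .
\end{equation}
The next order enters \eqref{P1} only through two traces, which are tied by the Bernoulli law
\begin{equation}\label{bern}
\dd_t\overline{u^{I,1}_3}+\overline{u^{I,0}_1}\,\dd_1\overline{u^{I,1}_3}+\overline{u^{I,1}_3}\;\overline{\dd_3u^{I,0}_3}+\overline{\dd_3p^{I,1}}=0 .
\end{equation}

We use the spaces of \cite{LNX}. An exponent $1/2<\ell\le1$ is fixed throughout.

\begin{defn}
For $\tau>0$, a function $f$ on $\RR^2_+$ belongs to $\Acal_\tau$ if
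\[
\norm f_{\Acal_\tau}=\sup_\alpha\frac{\tau^{|\alpha|}}{|\alpha|!}\norm{\jp z^\ell\dd_z^\alpha f}_{L^2(\RR^2_+)}<\infty .
\]
We write $\Acal^\beta_\tau$ when $\ell$ is replaced by $\beta$.
\end{defn}

\begin{thm}[Cheng, Li and Xu \cite{CLX}]\label{thE}
If $u^{I,0}_0\in\Acal_{\tau_0}$ is divergence free and tangent to the boundary, then \eqref{euler} has a unique solution $u^{I,0}\in L^\infty([0,T_0];\Acal_\tau)$ for some $0<T_0\le1$ and $\tau>0$.
\end{thm}

This is Theorem 1.2 of \cite{CLX} together with the remark after it, used with the weights $\jp{x_1}^\ell$ and $\jp{x_3}^\ell$ in turn. As in \cite{LNX}, it only supplies the coefficients of \eqref{P1}.

\begin{defn}
For $\rho,a>0$, the space $X_{\rho,a}$ consists of those $u\in H^\infty(\RR_{x_1};H^2(\RR_+))$ for which
\[
|u|_{X_{\rho,a}}^2=\sum_{m\ge0}\sum_{j=0}^1\lambda_m^2\,\norm{\jp{x_1}^\ell e^{ay^2}\dd_1^m\dd_y^ju}^2_{L^2(\RR^2_+)}<\infty,
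\]
where $\lambda_m=1$ for $m\le2$ and $\lambda_m=\rho^{m-1}/(m-3)!$ for $m\ge3$.
\end{defn}

The main result is \cite[Theorem 1.5]{LNX}, with the standing assumptions of that paper written out.

\begin{thm}\label{main}
Let $u^{I,0}_0$ be as in Theorem \ref{thE}, and let $u^{B,1}_{3,0}\in X_{\rho_0,a_0}$ and $u^{I,1}_{3,0}\in\Acal_{\tau_0}$ for some $\rho_0,a_0>0$. Define the initial data of \eqref{P1} by \eqref{form} at $t=0$, and assume the compatibility condition $\mathcal U^{p,1}_{3,0}|_{y=0}=0$. Then there are $T,\tau,\rho,a>0$ such that \eqref{P1}, with the law \eqref{bern}, has a unique solution $(\Ua,\Ub,\dd_1p^{B,0})$ of the form \eqref{form} with
\[
u^{B,1}_3\in L^\infty([0,T];X_{\rho,a}),\qquad u^{I,0}_1,\ u^{I,0}_3,\ u^{I,1}_3\in L^\infty([0,T];\Acal_\tau).
\]
\end{thm}

\begin{remark}
\begin{enumerate}[(i)]
\item The equations hold in the sense of distributions. The initial and Neumann conditions have their usual weak meaning, see \eqref{weak}; the solution we construct also satisfies them in the sense of traces. Uniqueness holds whatever the values of $\rho$ and $a$.
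\item The system determines only the trace of $u^{I,1}_3$. The theorem says that this trace has an extension in $L^\infty([0,T];\Acal_\tau)$ which starts from $u^{I,1}_{3,0}$.
\end{enumerate}
\end{remark}

In \cite{LNX} the extension is taken to be the solution of the linearized Euler system
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\dd_tu^{I,1}+u^{I,0}\cdot\nabla u^{I,1}+u^{I,1}\cdot\nabla u^{I,0}+\nabla p^{I,1}=0,\qquad\divv u^{I,1}=0,\\
&\overline{u^{I,1}_3}=g:=-u^{B,1}_3|_{y=0},\qquad u^{I,1}|_{t=0}=u^{I,1}_0,
\end{aligned}\right.
\end{equation}
by appeal to \cite[Theorem 1.3]{LNX}, whose proof is not written there. \emph{For this particular extension, membership in $\Acal_\tau$ is false in general}, because the layer can drive a nonzero net flux into the outer flow. This does not affect the solution of \eqref{P1}. The next theorem gives the correct statement and a counterexample. Let $H$ be the harmonic gradient field whose Fourier transform in $x_1$ is
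\begin{equation}\label{H}
\widehat H(t,\xi,x_3)=(-i\operatorname{sgn}\xi,\,1)\,e^{-|\xi|x_3}\big(\widehat g(t,\xi)-\widehat g(0,\xi)\big).
\end{equation}

\begin{thm}\label{thL}
\begin{enumerate}[(i)]
\item In Theorem \ref{main}, suppose also that $u^{I,1}_0\in\Acal_{\tau_0}$ is divergence free. Let $\beta=\ell$ if $\ell<1$, and let $\beta\in[0,1)$ be arbitrary if $\ell=1$. After decreasing $T$ and $\tau$, the system \eqref{lin} has a unique solution with $u^{I,1}-H\in L^\infty([0,T];\Acal^\beta_\tau)$. It satisfies \eqref{bern}, and $H$ is bounded and analytic up to the boundary.
\item For $u^{I,0}_0=u^{I,1}_0=0$ and $u^{B,1}_{3,0}=-y^2e^{-x_1^2-y^2}$, there are no $T,\tau>0$ for which \eqref{lin} has a solution with $u^{I,1}_3\in L^\infty([0,T];\Acal_\tau)$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{main} rests on one observation. The equation for $u=u^{B,1}_3$ loses a tangential derivative, a normal derivative and a power of $y$. But $\dd_yu$ occurs in it only through its primitive in $x_1$, or multiplied by $\Ub$, and is never differentiated in $x_1$. So we can measure $\dd_yu$ with one tangential derivative less than $u$, and in the supremum norm in $y$ the losses then separate. A shrinking radius of analyticity pays for $\dd_1$ in the estimate of $u$. The heat kernel and a widening Gaussian pay for $y\dd_y$ in the estimate of $\dd_yu$. Both weights are explicit, and no regularization, commutator estimate or compactness argument is needed.

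Several ingredients are borrowed. The reduction to one scalar equation and the decreasing Gaussian exponent come from \cite{LNX}. The use of Duhamel's formula for boundary layers follows \cite{SC,LCS}. Solving a Cauchy--Kovalevskaya problem by contraction in an algebra of majorant series goes back to Wagschal \cite{W}. Taking the supremum in time inside the sum, with a decreasing radius, is Chemin's method \cite{C,CGP}, and the weight $\sqrt t$ is used as in Kato \cite{K}.

Section \ref{s2} turns \eqref{P1} into an integral equation. Section \ref{s3} proves Theorem \ref{main} from two estimates, which are established in Section \ref{s4}. Section \ref{s5} proves Theorem \ref{thL} and is not needed for the main theorem.

\section{Reduction to an integral equation}\label{s2}

From now on we write
\[
x=x_1,\qquad u=u^{B,1}_3,\qquad u_0=u^{B,1}_{3,0},\qquad g=\overline{u^{I,1}_3},\qquad V=\overline{u^{I,0}_1},\qquad b=\overline{\dd_3u^{I,0}_3}=-\dd_xV .
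\]

\subsection{The equation for the normal velocity}
Set
\begin{equation}\label{vW}
v=-\int_{-\infty}^x\dd_yu(t,x',y)\,dx',\qquad W=u-u|_{y=0}+yb .
\end{equation}
Then \eqref{form} reads $\Ua=v+V$ and $\Ub=u+g+yb$, and the third equation of \eqref{P1} holds automatically. The condition $\Ub|_{y=0}=0$ means $g=-u|_{y=0}$, that is, $\Ub=W$. Applying $\dd_3$ to the normal component of \eqref{euler} and taking the trace gives
\[
\dd_tb+V\dd_xb+b^2+\overline{\dd_3^2p^{I,0}}=0 .
\]
Subtract \eqref{bern}, and $y$ times this identity, from the second equation of \eqref{P1}. That equation, with its Neumann and initial conditions, becomes
\begin{equation}\label{red}
\left\{\begin{aligned}
&\dd_tu-\dd_y^2u+N(u)=0,\qquad N(u)=V\dd_xu+bu+W\dd_yu+v\,\dd_xW,\\
&\dd_yu|_{y=0}=-b,\qquad u|_{t=0}=u_0 .
\end{aligned}\right.
\end{equation}
(In \cite[(3.1)]{LNX} the term $v\,\dd_xu|_{y=0}$ is printed with the opposite sign. Our estimates do not depend on this sign.)

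Extend $u$, $u_0$ and $N(u)$ evenly to $y\in\RR$. The weak form of \eqref{red} is
\begin{equation}\label{weak}
\dd_tu-\dd_y^2u=2b\,\delta_{y=0}-N(u),\qquad u|_{t=0}=u_0 .
\end{equation}
Let $K_t(y)=(4\pi t)^{-1/2}e^{-y^2/4t}$, and let $*$ denote convolution in $y$. When $u$ and $N(u)$ lie in $L^\infty_tL^2_{x,y}$, uniqueness for the heat equation makes \eqref{weak} equivalent to
\begin{equation}\label{mild}
u=F-\Dcal N(u),
\end{equation}
where
\[
F=K_t*u_0+2\int_0^tK_{t-s}(y)\,b(s,x)\,ds,\qquad \Dcal f=\int_0^tK_{t-s}*f(s)\,ds .
\]

\subsection{Gaussian bounds}
For functions of $x$ put $\norm f_E=\norm{\jp x^\ell f}_{L^2}+\norm f_{L^\infty}$. Then $\norm{fh}_E\le\norm f_{L^\infty}\norm h_E$, and $\norm f_{L^1}\le C\norm f_E$ because $\ell>1/2$. Theorem \ref{thE} and the trace theorem give a constant $M_0$ with
\begin{equation}\label{Vb}
\norm{\dd_x^mV(t)}_E+\norm{\dd_x^mb(t)}_E\le M_0^{m+1}m!\qquad(m\ge0,\ t\le T_0).
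\end{equation}
We write $f\in\Gcal^p$ if there are $c,M>0$ such that
\[
\big\Vert e^{cy^2}\norm{\dd_x^mf(t,\cdot,y)}_E\big\Vert_{L^p_y}\le M^{m+1}m!\qquad\text{for all $m\ge0$ and almost all $t$.}
\]
Powers of $m$ or of $y$ can always be absorbed by increasing $M$ or decreasing $c$. In particular $\Gcal^\infty\subset\Gcal^2$.

For $j=0,1$ the heat kernel satisfies
\begin{equation}\label{K}
|\dd_y^jK_\sigma|\le\sqrt2\,\sigma^{-j/2}K_{2\sigma}.
\end{equation}
If $\sigma\le1$ and $c\le1/16$, then $e^{cy^2}K_{2\sigma}\le\sqrt2K_{4\sigma}$. Since $y^2/2\le y'^2+(y-y')^2$, Young's inequality gives, for $1\le p\le q\le\infty$,
\begin{equation}\label{young}
\big\Vert e^{cy^2/2}\,\big(|\dd_y^jK_\sigma|*\phi\big)\big\Vert_{L^q}\le C\sigma^{-\frac j2-\frac1{2p}+\frac1{2q}}\,\norm{e^{cy^2}\phi}_{L^p}.
\end{equation}
We apply this to $\phi(y)=\norm{\dd_x^mf(\cdot,y)}_E$, by means of Minkowski's inequality.

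\begin{lem}\label{soft}
\begin{enumerate}[(a)]
\item The norm $|u(t)|_{X_{\rho,a}}$ is bounded in $t$ for some $\rho,a>0$ if and only if $u,\dd_yu\in\Gcal^2$. In that case $u\in\Gcal^\infty$ and $N(u)\in\Gcal^2$.
\item We have $F\in\Gcal^\infty$, $\sqrt t\,\dd_yF\in\Gcal^\infty$ and $\dd_yF\in\Gcal^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The equivalence follows from $\norm f_{L^\infty(\RR)}\le\norm f_{H^1(\RR)}$. Writing $u=-\int_y^\infty\dd_yu$ gives $u\in\Gcal^\infty$, and hence $\norm{\dd_x^mW}_E\le(1+y)M^{m+1}m!$ for some $M$. Since $\norm v_{L^\infty_x}\le C\norm{\dd_yu}_E$ and $\dd_xv=-\dd_yu$, the function $v$ obeys the bounds of $\Gcal^2$ with $L^\infty_x$ in place of $E$. The Leibniz rule and \eqref{Vb} now give $N(u)\in\Gcal^2$.

(b) By (a), $u_0\in\Gcal^\infty$ and $\dd_yu_0\in\Gcal^2$. For $K_t*u_0$, use \eqref{young} with $p=q=\infty$ for the first two claims. For the third, apply it with $p=q=2$ to $K_t*\dd_yu_0$. The boundary term of $F$ and its $y$-derivative both lie in $\Gcal^\infty$, by \eqref{Vb} and the bounds
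\[
\int_0^1K_\sigma(y)\,d\sigma\le e^{-y^2/4},\qquad \int_0^1|\dd_yK_\sigma(y)|\,d\sigma=\frac1{\sqrt\pi}\int_{y/2}^\infty e^{-s^2}ds\le e^{-y^2/4}\qquad(y>0).\qedhere
\]
\end{proof}

\section{Well-posedness of the boundary layer system}\label{s3}

We first solve the scalar problem.

\begin{thm}\label{thR}
Let $u_0\in X_{\rho_0,a_0}$. There are $T,\rho_*,a_*>0$ such that \eqref{red} has a solution $u\in L^\infty([0,T];X_{\rho_*,a_*})$. It is the only solution in $\bigcup_{\rho,a>0}L^\infty([0,T];X_{\rho,a})$.
\end{thm}

Given $0<T\le T_0$ and $0<\mu\le\min\{1/16,1/(2M_0)\}$, define the weights
\[
\rho(t)=\mu e^{-\sqrt{t/T}},\qquad a(t)=\frac{\mu}{1+t/T},\qquad \Phi=e^{a(t)y^2},\qquad\Psi=\sqrt t\,(1+y)\,\Phi,
\]
and the norms
\begin{gather*}
\norm f_j=\sum_{m\ge0}\frac1{(m+j)!}\ \sup_{0<t<T,\ y>0}\ \rho(t)^m\norm{\dd_x^mf(t,\cdot,y)}_E\qquad(j=0,1),\\
\tn u=\norm{\Phi u}_0+\norm{\Psi\dd_yu}_1 .
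\end{gather*}
All suprema are essential suprema. The norm $\norm\cdot_1$ is weaker than $\norm\cdot_0$ by one tangential derivative. Let $\Bcal$ be the Banach space of functions with $\tn u<\infty$.

Since $\rho(t)\le\mu$ and $a(t)\le\mu$, we have the implication
\begin{equation}\label{emb}
u,\ \sqrt t\,\dd_yu\in\Gcal^\infty\quad\Longrightarrow\quad\tn u\le R\ \text{ for small $\mu$ and all $T$},
\end{equation}
where $R$ and the bound on $\mu$ depend only on the constants $c,M$ of the two functions. Conversely, since $\rho(t)\ge\mu/e$ and $a(t)\ge\mu/2$, the finiteness of $\norm{\Phi f}_0$ or $\norm{\Phi f}_1$ implies $f\in\Gcal^\infty$.

\begin{prop}\label{key}
There is a constant $C$, depending only on $\mu$, $M_0$ and $\ell$, such that
\begin{align}
\norm{\sqrt t\,\Phi\,(N(u)-N(\tilde u))}_1&\le C\,(1+\tn u+\tn{\tilde u})\,\tn{u-\tilde u},\label{keyN}\\
\tn{\Dcal f}&\le C\sqrt T\,\norm{\sqrt t\,\Phi f}_1 .\label{keyD}
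\end{align}
\end{prop}

We prove this in Section \ref{s4} and draw the consequences first.

\begin{proof}[Proof of Theorem \ref{thR}]
\emph{Existence.} By Lemma \ref{soft}(b) and \eqref{emb}, we can fix $\mu$ and $R$ so that $\tn F\le R$ for all $T$. Choose $T$ with $C^2\sqrt T(1+4R)\le1/2$. By Proposition \ref{key}, the map $u\mapsto F-\Dcal N(u)$ is $\frac12$-Lipschitz on the ball $\tn u\le2R$. It sends $0$ to $F$, so it preserves this ball. Its fixed point $u$ solves \eqref{mild}.

\smallskip
\emph{Regularity.} We have $u\in\Gcal^\infty$, and $\sqrt tN(u)\in\Gcal^\infty$ by \eqref{keyN}. Use \eqref{young} with $j=1$ and $p=q=\infty$. Since $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$, we get $\dd_y\Dcal N(u)\in\Gcal^\infty$. Together with Lemma \ref{soft}(b) this gives $\dd_yu\in\Gcal^2$. By Lemma \ref{soft}(a), some norm $|u(t)|_{X_{\rho_*,a_*}}$ is bounded and $N(u)\in\Gcal^2$. In particular \eqref{weak} holds.

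The definition of $X_{\rho_*,a_*}$ also asks for two derivatives in $y$. Let $k\ge0$, and let $\PP$ be the Leray projector of the half plane. As $\dd_tu^{I,0}=-\PP(u^{I,0}\cdot\nabla u^{I,0})$ is bounded in every Sobolev space, $\dd_tb\in L^\infty_tH^k_x$. For $w=u+b|y|e^{-|y|}$ the Dirac mass in \eqref{weak} cancels, so
\[
\dd_tw-\dd_y^2w\in L^2_tH^k_xL^2_y,\qquad w|_{t=0}\in H^k_xH^1_y .
\]
The standard $L^2$ estimate for the heat equation on the line gives $w\in L^2_tH^k_xH^2_y\cap C_tH^k_xH^1_y$. Thus $u(t)\in H^\infty(\RR;H^2(\RR_+))$ for almost every $t$, and $u\in L^\infty([0,T];X_{\rho_*,a_*})$. Since $w$ is even, $\dd_yu|_{y=0}=-b$ holds in the sense of traces.

\smallskip
\emph{Uniqueness.} Let $u$ and $\tilde u$ be two solutions. By Lemma \ref{soft}(a), $u\in\Gcal^\infty$ and $N(u)\in\Gcal^2$, so \eqref{mild} holds. For $j=1$, $p=2$ and $q=\infty$, the factor in \eqref{young} is $\sigma^{-3/4}$, which is integrable. With Lemma \ref{soft}(b) we conclude that $\sqrt t\,\dd_yu\in\Gcal^\infty$. The same is true of $\tilde u$. Form the norms with a time $T'\le T$ in place of $T$. By \eqref{emb} and Proposition \ref{key}, for small $\mu$ there are $C,R$ independent of $T'$ such that
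\[
\tn{u-\tilde u}\le C^2\sqrt{T'}\,(1+2R)\,\tn{u-\tilde u}<\infty .
\]
Hence $u=\tilde u$ on $[0,T']$ if $T'$ is small. The hypotheses of \eqref{Vb} and \eqref{emb} persist, with the same constants, under the shift $t\mapsto t+T'$. So finitely many steps of length at most $T'$ give $u=\tilde u$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u$ from Theorem \ref{thR} and put $g=-u|_{y=0}$, $\Ub=W$ and $\Ua=v+V$. Define $\overline{\dd_3p^{I,1}}$ by \eqref{bern}. By Section \ref{s2}, the second and third equations of \eqref{P1} hold, and so do the boundary conditions on $\Ub$.

For almost every $t$ we have $\norm{\dd_yu}_E\le Ct^{-1/2}e^{-cy^2}$, so $\Ua\to V$ as $y\to+\infty$. As $y\to0$, the function $\dd_yu$ tends to $-b$ in $L^2_x$ and stays bounded in $E$, so it converges in $L^1_x$. Therefore $v\to\int_{-\infty}^xb=-V$, which is the condition $\Ua|_{y=0}=0$. In the same way, $u\in C_tH^k_xH^1_y$ and $\dd_yu\in\Gcal^2$ show that $v$ is continuous in $t$ with values in $L^2_yL^\infty_x$. The compatibility condition gives $g|_{t=0}=\overline{u^{I,1}_{3,0}}$, so the initial conditions hold.

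The first equation of \eqref{P1} now defines the distribution $\dd_1p^{B,0}$; in it $\Ub\dd_y\Ua$ means $\dd_y(\Ub\Ua)+\Ua\dd_1\Ua$. Since $u\in\Gcal^\infty$, we have
\begin{equation}\label{g}
\norm{\dd_x^mg(t)}_E\le M^{m+1}m!,
\end{equation}
and so $g$ is the trace of
\[
u^{I,1}_3=u^{I,1}_{3,0}+\big(g(t,x)-g(0,x)\big)e^{-x_3}\in L^\infty([0,T];\Acal_\tau)
\]
for small $\tau$. The assertion on $u^{I,0}$ is Theorem \ref{thE}.

Finally, any solution in the stated class gives a solution $u$ of \eqref{red}. This $u$ is unique, and it determines $g$, $\Ub$, $\Ua$ and $\dd_1p^{B,0}$.
\end{proof}

\section{Uniform estimates}\label{s4}

This section proves Proposition \ref{key}. No constant depends on $T$. Let $[f]$ denote the norm $\norm f_0$ with $E$ replaced by $L^\infty(\RR)$, so that $[f]\le\norm f_0$.

\begin{lem}\label{alg}
We have
\[
\norm{fh}_1\le[f]\,\norm h_1,\qquad \norm f_1+\norm{\dd_xf}_1\le C\norm f_0,\qquad\Big[\int_{-\infty}^xf\,dx'\Big]\le C\norm f_1 .
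\]
\end{lem}

\begin{proof}
The first inequality is the Leibniz rule, since $\frac1{(m+1)!}\binom mk\le\frac1{(m-k)!\,(k+1)!}$ for $0\le k\le m$. The other two follow by shifting the index $m$, since $\mu/e\le\rho(t)\le\mu$. For the term $m=0$ of the last one, use $\norm f_{L^1}\le C\norm f_E$.
\end{proof}

\begin{lem}\label{ints}
Let $\kappa>0$, $m\ge0$, $y\ge0$ and $0<t\le T$. Then
\begin{gather}
\int_0^t\Big(\frac{\rho(t)}{\rho(s)}\Big)^m\frac{ds}{\sqrt s}\le\frac{4\sqrt T}{m+1},\label{I1}\\
\sqrt t\,(1+y)\int_0^t\frac{e^{-\kappa(t-s)y^2}}{\sqrt s\,\sqrt{t-s}}\,ds\le\pi\sqrt T+\frac{2\pi}{\sqrt\kappa}.\label{I2}
\end{gather}
\end{lem}

\begin{proof}
With the variable $\theta=\sqrt{t/T}-\sqrt{s/T}$, the integral in \eqref{I1} is at most
\[
2\sqrt T\int_0^1e^{-m\theta}d\theta\le\frac{4\sqrt T}{m+1}.
\]
In \eqref{I2}, the term $1$ of $1+y$ contributes at most $\pi\sqrt t$. Since $\sqrt t\le\sqrt s+\sqrt{t-s}$, the term $y$ contributes at most
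\[
\int_0^t\frac{y\,e^{-\kappa(t-s)y^2}}{\sqrt{t-s}}\,ds+\int_0^t\frac{y\,e^{-\kappa(t-s)y^2}}{\sqrt s}\,ds\le\sqrt{\frac\pi\kappa}+\frac\pi{\sqrt\kappa}.
\]
In the second integral we used $ye^{-\kappa\sigma y^2}\le(\kappa\sigma)^{-1/2}$.
\end{proof}

\begin{proof}[Completion of the proof of Proposition \ref{key}]
\emph{Proof of \eqref{keyN}.} Put $\omega=W/(1+y)$. Then
\[
\sqrt t\,\Phi N(u)=\sqrt t\,V\cdot\dd_x(\Phi u)+\sqrt t\,b\cdot\Phi u+\omega\cdot\Psi\dd_yu+\Psi v\cdot\dd_x\omega .
\]
In each product we measure the left factor in $[\,\cdot\,]$ and the right factor in $\norm\cdot_1$. By \eqref{Vb}, $\norm V_0+\norm b_0\le C$. The functions $\Phi u$, $\Psi\dd_yu$, $\Psi v$ and $\omega-yb/(1+y)$ are linear in $u$. By \eqref{vW} and Lemma \ref{alg} they satisfy
\[
\norm{\Phi u}_0+\norm{\Psi\dd_yu}_1+[\Psi v]+\Big\Vert\omega-\frac{yb}{1+y}\Big\Vert_0\le C\,\tn u .
\]
Lemma \ref{alg} thus shows that $u\mapsto\sqrt t\,\Phi N(u)$ is the sum of a bounded linear map and a bounded quadratic map from $\Bcal$ to the space with norm $\norm\cdot_1$. This gives \eqref{keyN}.

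\smallskip
\emph{Proof of \eqref{keyD}.} Write $\norm{\sqrt t\,\Phi f}_1=\sum_mc_m/(m+1)!$, where $c_m$ is the least constant such that
\[
\norm{\dd_x^mf(s,\cdot,y)}_E\le c_m\,s^{-1/2}\rho(s)^{-m}e^{-a(s)y^2}.
\]
Let $0<s<t\le T$ and $\sigma=t-s$. Since $\mu T\le1/16$,
\[
\frac1{a(s)}+8\sigma=\frac1{a(t)}-\frac\sigma{\mu T}+8\sigma\le\frac1{a(t)}-\frac{\sigma}{2\mu T}.
\]
The reciprocal of the right side is at least $a(t)+a(t)^2\sigma/(2\mu T)$, and $a(t)\ge\mu/2$. The formula for the convolution of two Gaussians therefore gives
\[
K_{2\sigma}*e^{-a(s)y^2}\le\exp\Big(-\frac{y^2}{a(s)^{-1}+8\sigma}\Big)\le e^{-a(t)y^2}e^{-\kappa\sigma y^2},\qquad\kappa=\frac\mu{8T}.
\]
Hence, by \eqref{K}, for $j=0,1$,
\[
\rho(t)^m\,\Phi\,\norm{\dd_x^m\dd_y^j\Dcal f}_E\le\sqrt2\,c_m\int_0^t\Big(\frac{\rho(t)}{\rho(s)}\Big)^m\frac{e^{-\kappa(t-s)y^2}}{s^{1/2}(t-s)^{j/2}}\,ds .
\]
For $j=0$, drop the exponential and use \eqref{I1}. For $j=1$, drop the factor $(\rho(t)/\rho(s))^m\le1$ and use \eqref{I2}. We obtain
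\[
\rho(t)^m\,\Phi\,\norm{\dd_x^m\Dcal f}_E\le\frac{C\sqrt T\,c_m}{m+1},\qquad \rho(t)^m\,\Psi\,\norm{\dd_x^m\dd_y\Dcal f}_E\le C\sqrt T\,c_m .
\]
Divide the first bound by $m!$ and the second by $(m+1)!$, and sum over $m$.
\end{proof}

\section{Existence of the first order outer flow}\label{s5}

We prove Theorem \ref{thL}. The boundary value is lifted by a harmonic field, as in \cite{SC}. Normal derivatives are traded for tangential ones, as in \cite{KV11}, and the linear problem is solved by Ovsyannikov's iteration \cite{O}. For functions on $\RR^2_+$ set
\[
|f|_n=\max_{j+k=n}2^{-k}\norm{\jp z^\beta\dd_1^j\dd_3^kf}_{L^2},\qquad\norm f_{(\sigma)}=\sum_{n\ge0}\frac{\sigma^n}{n!}|f|_n .
\]

\begin{lem}\label{leray}
We have $|\PP f|_n\le C|f|_n$, with $C$ independent of $n$.
\end{lem}

\begin{proof}
Extend $f_1$ evenly and $f_3$ oddly in $x_3$. Then $\PP$ becomes the Leray projector of the plane, whose entries are products of Riesz transforms. These are bounded on $L^2(\RR^2,|z|^{2\gamma}dz)$ for $|\gamma|<1$, by Stein \cite{S}. Taking $\gamma=0$ and $\gamma=\beta$, we see that $\PP$ is bounded for the weight $\jp z^\beta$.

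Let $h=\PP f$ and $d_k=2^{-k}\norm{\jp z^\beta\dd_1^{n-k}\dd_3^kh}_{L^2}$. As $\PP$ commutes with $\dd_1$, we have $d_0\le C|f|_n$. The field $h$ is divergence free and has the same curl as $f$, so
\[
\dd_3h=(\dd_1h_3,\,-\dd_1h_1)+(\dd_3f_1-\dd_1f_3,\,0).
\]
Hence $d_{k+1}\le d_k/2+2|f|_n$, and $d_k\le\max\{C,4\}|f|_n$ for all $k\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thL}]
(i) By \eqref{H} and \eqref{g},
\[
\norm{\dd^\alpha H}_{L^\infty}\le C\sup_t\big\Vert|\xi|^{|\alpha|}\widehat g(t)\big\Vert_{L^1}\le C^{|\alpha|+1}|\alpha|! .
\]
By Sobolev embedding, $u^{I,0}$ obeys bounds of the same kind. Put $Lf=u^{I,0}\cdot\nabla f+f\cdot\nabla u^{I,0}$. We use the Leibniz rule with the identity $\sum_{|\gamma|=k}\binom\alpha\gamma=\binom{|\alpha|}k$, the inequality $(n+1)\sigma'^n\le\sigma^{n+1}/(\sigma-\sigma')$, and Lemma \ref{leray}. They give $\sigma_0>0$ such that
\[
\norm{u^{I,1}_0}_{(\sigma_0)}+\norm{\PP LH}_{(\sigma_0)}\le C,\qquad\norm{\PP Lf}_{(\sigma')}\le\frac C{\sigma-\sigma'}\norm f_{(\sigma)}\quad(0<\sigma'<\sigma\le\sigma_0).
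\]
In $LH$ the weight $\jp z^\beta$ is carried by $u^{I,0}$. Define
\[
r_0=u^{I,1}_0-\int_0^t\PP LH\,ds,\qquad r_{n+1}=-\int_0^t\PP Lr_n\,ds .
\]
Dividing $[\sigma_0/2,\sigma_0]$ into $n$ equal intervals, we get
\[
\norm{r_n(t)}_{(\sigma_0/2)}\le C\Big(\frac{2Cn}{\sigma_0}\Big)^n\frac{t^n}{n!}\le C\Big(\frac{2eCt}{\sigma_0}\Big)^n .
\]
So $r=\sum_nr_n$ converges in $L^\infty([0,T];\Acal^\beta_{\sigma_0/4})$ for small $T$. The field $u^{I,1}=H+r$ is divergence free and has the required initial and boundary values. Moreover
\[
\dd_tu^{I,1}+Lu^{I,1}=\dd_tH+(I-\PP)Lu^{I,1}
\]
is a gradient, so \eqref{lin} holds. The trace of its normal component is \eqref{bern}.

The difference $d$ of two solutions satisfies $d=\PP d$ and $\dd_td=-\PP Ld$. Hence $\frac d{dt}\norm d_{L^2}^2\le2\norm{\nabla u^{I,0}}_{L^\infty}\norm d_{L^2}^2$, and $d=0$.

\smallskip
(ii) Here $V=b=0$, so $\dd_xv=-\dd_yu=-\dd_yW$. An integration by parts in $x$ gives
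\[
\int_\RR N(u)\,dx=\dd_yQ,\qquad Q=\int_\RR W^2\,dx\ge0,\qquad Q|_{y=0}=0 .
\]
Integrate \eqref{mild} in $x$, set $y=0$, and integrate by parts in $y$. For $t>0$ we find
\[
-\int_\RR g(t,x)\,dx=\int_\RR(K_t*u_0)(x,0)\,dx+2\int_0^t\!\!\int_0^\infty\dd_yK_{t-s}(y)\,Q(s,y)\,dy\,ds<0,
\]
because $u_0<0$ and $\dd_yK_{t-s}<0$ for $y>0$. Thus $\widehat g(t,\cdot)$ is continuous and does not vanish at $\xi=0$.

On the other hand, \eqref{lin} reduces to $\dd_tu^{I,1}+\nabla p^{I,1}=0$ with zero initial data. So $u^{I,1}$ is curl free as well as divergence free, and $u^{I,1}_3$ is harmonic. If $u^{I,1}_3(t)\in\Acal_\tau$, its Fourier transform in $x$ must be $\widehat g(t,\xi)e^{-|\xi|x_3}$. Then $\norm{u^{I,1}_3(t)}_{L^2}^2$ is a positive multiple of $\int|\widehat g(t,\xi)|^2|\xi|^{-1}d\xi=\infty$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} J.-Y. Chemin, \emph{Le syst\`eme de Navier--Stokes incompressible soixante dix ans apr\`es Jean Leray}, S\'emin. Congr. 9, Soc. Math. France, 2004, 99--123.

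\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \emph{Mathematical Geophysics}, Oxford University Press, 2006.

\bibitem{CGP} J.-Y. Chemin, I. Gallagher and M. Paicu, \emph{Global regularity for some classes of large solutions to the Navier--Stokes equations}, Ann. of Math. 173 (2011), 983--1012.

\bibitem{CLX} F. Cheng, W.-X. Li and C.-J. Xu, \emph{Gevrey regularity with weight for incompressible Euler equation in the half plane}, Acta Math. Sci. Ser. B 37 (2017); arXiv:1511.00539.

\bibitem{GVD} D. G\'erard-Varet and E. Dormy, \emph{On the ill-posedness of the Prandtl equation}, J. Amer. Math. Soc. 23 (2010), 591--609.

\bibitem{GM} E. Grenier and N. Masmoudi, \emph{Ekman layers of rotating fluids, the case of well prepared initial data}, Comm. Partial Differential Equations 22 (1997), 953--975.

\bibitem{IV} M. Ignatova and V. Vicol, \emph{Almost global existence for the Prandtl boundary layer equations}, Arch. Ration. Mech. Anal. 220 (2016), 809--848.

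\bibitem{K} T. Kato, \emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\RR^m$, with applications to weak solutions}, Math. Z. 187 (1984), 471--480.

\bibitem{KV11} I. Kukavica and V. Vicol, \emph{The domain of analyticity of solutions to the three-dimensional Euler equations in a half space}, Discrete Contin. Dyn. Syst. 29 (2011), 285--303.

\bibitem{KV13} I. Kukavica and V. Vicol, \emph{On the local existence of analytic solutions to the Prandtl boundary layer equations}, Commun. Math. Sci. 11 (2013), no.~1.

\bibitem{LNX} W.-X. Li, V.-S. Ngo and C.-J. Xu, \emph{Boundary layer analysis for the fast horizontal rotating fluids}, arXiv:1611.04896 (2016). Statement and equation numbers refer to this version.

\bibitem{LCS} M. C. Lombardo, M. Cannone and M. Sammartino, \emph{Well-posedness of the boundary layer equations}, SIAM J. Math. Anal. 35 (2003), 987--1004.

\bibitem{O} L. V. Ovsyannikov, \emph{A singular operator in a scale of Banach spaces}, Dokl. Akad. Nauk SSSR 163 (1965), 819--822.

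\bibitem{SC} M. Sammartino and R. E. Caflisch, \emph{Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space, I and II}, Comm. Math. Phys. 192 (1998), 433--461 and 463--491.

\bibitem{S} E. M. Stein, \emph{Note on singular integrals}, Proc. Amer. Math. Soc. 8 (1957), 250--254.

\bibitem{W} C. Wagschal, \emph{Le probl\`eme de Goursat non lin\'eaire}, J. Math. Pures Appl. 58 (1979), 309--337.

\end{thebibliography}

\end{document}
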